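\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\T}{{\cal T}}
\newcommand{\G}{{\cal G}}

\title{Borel complexity of the classification of\\ noncommutative tori.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Isomorphism and Morita equivalence of $n$-dimensional noncommutative tori
are equivalence relations on the space of antisymmetric $n\times n$
matrices. We show that the Borel complexity of Morita equivalence increases
strictly with $n$, and that for $n\geq 3$ neither of the two relations is
Borel reducible to the other. The proof rests on a cocycle superrigidity
theorem for affine actions, valid for every $n\geq 3$. An application to
Archimedean orders is given.
\end{abstract}

Let $\T_n$ be the space of real antisymmetric $n\times n$ matrices. The
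noncommutative torus attached to $\theta\in\T_n$ is the universal
$C^*$-algebra $A_\theta$ with unitary generators $U_1,\dots,U_n$ such that
$$
U_kU_j=e^{2\pi i\theta_{kj}}U_jU_k .
$$
We write $I_n$ for the equivalence relation on $\T_n$ given by isomorphism
of these algebras, and $M_n$ for the one given by (strong) Morita
equivalence.

For $n=2$ both relations are well understood \cite{R1}. The isomorphism class
is recorded by one real number, the distance from $\theta_{12}$ to $\Z$. The
Morita class of an irrational torus is recorded by the tail of the continued
fraction of $\theta_{12}$. In every dimension Elliott and Li \cite{EL} have
shown that the ordered $K_0$-group and the center together determine the Morita
class. This leaves open how simple a complete invariant can be. Could
something like continued fractions serve in all dimensions? Does the problem
become harder with each new generator? Is one of the two classification
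problems a special case of the other?

Such questions are made precise by Borel reducibility. If $E$ and $E'$ are
equivalence relations on standard Borel spaces, a {\it homomorphism} from $E$
to $E'$ is a Borel map $f$ such that $xEy$ implies $f(x)E'f(y)$. It is a
{\it reduction} if the converse implication also holds. We write $E\leq E'$
when a reduction exists, and $E<E'$ when in addition $E'\not\leq E$.

Large classes of nuclear $C^*$-algebras were studied from this point of view
in \cite{FTT,Sa}. Closer to our problem is the theorem of Thomas \cite{T},
which builds on the work of Adams and Kechris \cite{AK}, that the complexity of
torsion-free abelian groups increases strictly with the rank. Ellis
\cite{El} obtained an analogue for dimension groups. Coskey \cite{C} showed
that isomorphism and quasi-isomorphism of $p$-local groups of a given rank at
least $3$ are incomparable. These results exploit the divisibility
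properties of the groups. The $K_0$-group of a torus is free abelian, and the
information lies in its order. For Archimedean orders on $\Z^N$, Poulin
\cite{Po} has proved that isomorphism is not hyperfinite when $N\geq3$ and not
treeable when $N\geq4$, in response to a question in \cite{CMMS}. We return to
these orders in the Appendix.

Let us recall what we need about tori. Denote by $R(\theta)$ the subgroup of
$\R$ generated by $1$ and the Pfaffians of the principal submatrices of
$\theta$ of even size. Elliott \cite{E} showed that
$K_0(A_\theta)\cong\Z^{2^{n-1}}$, that all tracial states agree on this group,
and that their range on it is $R(\theta)$. Hence $R(\theta)=R(\theta')$ for
isomorphic tori. For Morita equivalent tori the two groups are
{\it proportional}, that is, one is a positive real multiple of the other.
Since $R(\theta)$ contains $1$ and all the entries of $\theta$, the classes of
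$I_n$ and $M_n$ are countable.

In the other direction, the transformations
\begin{equation}\label{aff}
\theta\mapsto \gamma\theta\gamma^t+\nu ,
\end{equation}
where $\gamma\in SL(n,\Z)$ and $\nu\in\T_n$ has integer entries, do not change
the isomorphism class. Suppose next that the entry $\theta_{12}$ is not zero,
let $a$ be the top left $2\times2$ block of $\theta$, and put
\begin{equation}\label{sig}
\theta=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad
\sigma(\theta)=\begin{pmatrix}a^{-1}&-a^{-1}b\\ ca^{-1}&d-ca^{-1}b\end{pmatrix}.
\end{equation}
Rieffel and Schwarz \cite{RS} proved, by means of Heisenberg modules, that
$A_{\sigma(\theta)}$ is Morita equivalent to $A_\theta$. It is this
transformation which will separate $M_n$ from $I_n$.

On a vector space, ``almost every'' will refer to Lebesgue measure.
\medskip

{\bf Theorem.} We have
$$
M_2<M_3<M_4<\cdots ,
$$
and for $n\geq3$ the relations $I_n$ and $M_n$ are incomparable. More
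precisely, let $n\geq3$.

(i) If $m<n$, then every homomorphism from $I_n$ to $M_m$ sends almost every
point into one class.

(ii) For any $m$ whatever, every homomorphism from $M_n$ to $I_m$ sends almost
every point into one class.

(iii) There is no reduction of $I_n$ to $M_n$.
\medskip

By (i), neither $I_n$ nor $M_n$ reduces to $I_m$ or to $M_m$ when $m<n$. The
case $m=2$ shows that no Borel procedure classifies tori of dimension at least
$3$ by tails of sequences of integers. The restriction $n\geq 3$ is needed for
incomparability, since $I_2<M_2$. We do not determine for which $m>n$ the
relation $I_n$ reduces to $I_m$ or to $M_m$.

The method of \cite{AK,T} is to compare the sizes of the linear groups which
generate the two relations, using Zimmer's superrigidity theorem. This does
not give (i) directly. Morita equivalences in dimension $m$ are described by
matrices in $GL(2^{m-1},\Z)$, and for $m\geq 3$ this group contains
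$SL(m+1,\Z)$. We will compare the numbers of parameters instead. This becomes
possible once we know that every invariant assignment of subgroups of $\R$ of
finite rank is given by polynomials.

It costs nothing to work in slightly greater generality. Fix $n\geq3$ and
$1\leq k\leq n-1$, and set
$$
V={\textstyle\bigwedge^k}\R^n,\quad V_\Z={\textstyle\bigwedge^k}\Z^n,\quad
G=SL(n,\R),
$$
$$
L=V\rtimes G,\quad \Lambda=V_\Z\rtimes SL(n,\Z).
$$
Then $L$ acts on $V$ by affine maps, and $\Lambda$ is a lattice in $L$. For
$k=2$ we identify $V$ with $\T_n$, and $\Lambda$ is the group (\ref{aff}).

Let $t_I$ be the standard basis of $V$, indexed by the $k$-element subsets of
$\{1,\dots,n\}$. For $a\neq b$ let $u_{ab}(r)\in G$ send $e_b$ to $e_b+re_a$
and fix the other basis vectors of $\R^n$. We call $u_{ab}=u_{ab}(\R)$ a root
subgroup. It fixes $t_I$ unless $b\in I$ and $a\notin I$, in which case
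\begin{equation}\label{root}
u_{ab}(r)t_I=t_I\pm r\,t_{I'},\qquad I'=(I\setminus\{b\})\cup\{a\}.
\end{equation}
The subgroups $u_{ab}$ and $u_{cd}$ commute whenever $b\neq c$ and $a\neq d$.

For a positive integer $q$ let $\Lambda_q\subset\Lambda$ be generated by
$qV_\Z$ and the $u_{ab}(q)$. This group is ergodic on $V$. Indeed, a bounded
invariant function lives on the torus $V/qV_\Z$. Every non-trivial character
of this torus is moved by some $u_{ab}(q)$, and so has an infinite orbit. The
corresponding Fourier coefficient must therefore vanish.

Let $Y=\Lambda\backslash L$, with the action $l\cdot y=yl^{-1}$ and the
invariant probability measure $\mu$. Since $\Lambda$ is ergodic on $V=L/G$,
the group $G$ is ergodic on $Y$. By the Howe--Moore theorem \cite{Z}, so is
every unipotent element $u\neq1$ of $G$.

Now let $\Delta$ be a countable group. Denote by $\G$ the group of pairs
$w=(l,c)$, where $l\in L$ and $c:Y\to\Delta$ is measurable, taken modulo null
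sets. Such pairs are composed as the transformations
$$
(y,\delta)\mapsto(l\cdot y,\ c(y)\delta)
$$
of $Y\times\Delta$. With convergence in measure in the second coordinate,
$\G$ is a Polish group. We say that $w$ lies over $l$, and we put
$|w|=\mu\{c\neq1\}$. Then $|ww'|\leq|w|+|w'|$ and $|w^{-1}|=|w|$. A
{\it lifting} of a closed subgroup $H\subset L$ is a continuous homomorphism
$s:H\to\G$ such that $s(h)$ lies over $h$. Liftings are the same thing as
measurable cocycles $H\times Y\to\Delta$, continuity being automatic.

The first step in the next proof is the local rigidity argument for cocycles
which goes back to Popa and to Hjorth; see \cite{P,F,I}. We use it in its
relative form, one direction of $V$ at a time, and then assemble the results
by checking relations on generators.
\medskip

{\bf Lemma.} Every lifting $s$ of $G$ extends to a lifting of $L$.
\medskip

Proof. We begin with a uniqueness principle. Let $u\neq1$ be a unipotent
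element of $G$, and suppose that $w=(1,c)$ commutes with $s(u)$. Then
$c(u\cdot y)$ is conjugate to $c(y)$, so the set $\{c=1\}$ is invariant under
$u$. Hence
\begin{equation}\label{uniq}
w=1\quad\hbox{or}\quad |w|=1 .
\end{equation}
Applying this for small values of the parameter, we obtain:
\begin{quote}
$(*)$ If two continuous one-parameter subgroups of $\G$ lie over the same
one-parameter subgroup of $L$, and both commute with $s(u)$, then they are
equal.
\end{quote}

Fix $I$. We construct a one-parameter subgroup over $r\mapsto rt_I$. The
stabilizer of $t_I$ in $G$ contains a copy $H$ of $\R^2\rtimes SL(2,\R)$. If
$k\geq2$, take distinct $a,a'\in I$ and $b\notin I$, let $N=u_{ab}u_{a'b}$,
and let $SL(2,\R)$ act in the coordinates $a,a'$. If $I=\{a\}$, take distinct
$b,b'\notin I$, let $N=u_{ab}u_{ab'}$, and let $SL(2,\R)$ act in the
coordinates $b,b'$. In both cases $H=N\rtimes SL(2,\R)$, and the pair $(H,N)$
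has relative property (T) \cite{BHV}. As $N$ is normal, this gives the
following. For each $\epsilon>0$ there are a compact set $C\subset H$ and an
$\eta>0$ such that, in any unitary representation of $H$, a unit vector moved
less than $\eta$ by $C$ lies within $\epsilon$ of an $N$-invariant vector.

Let $z_r=(rt_I,1)\in\G$. Since $H$ commutes with $rt_I$, the formula
$s_r(h)=z_rs(h)z_r^{-1}$ defines a second lifting of $H$. Let $\beta$ and
$\beta_r$ be the cocycles of $s$ and $s_r$. The action
$$
h(y,\delta)=(h\cdot y,\ \beta(h,y)\,\delta\,\beta_r(h,y)^{-1})
$$
gives a unitary representation of $H$ on $L^2(Y\times\Delta)$. If $\xi_0$ is
the indicator function of $Y\times\{1\}$, then
$$
\|h\xi_0-\xi_0\|^2=2\mu\{y:\beta(h,y)\neq\beta_r(h,y)\}.
$$
This tends to $0$ with $r$, uniformly for $h$ in a compact set, because $\G$
is a topological group. So, given $\epsilon<1/2$, for all small $r$ there is
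an $N$-invariant $\xi$ with $\|\xi-\xi_0\|<\epsilon$.

For $y$ outside a set of measure at most $4\epsilon^2$, the only $\delta$ with
$|\xi(y,\delta)|>1/2$ is $\delta=1$. The set of $y$ for which there is exactly
one such $\delta$ is $N$-invariant, and so it has full measure. Call this
element $c(y)$. Then $\mu\{c\neq1\}\leq4\epsilon^2$, and
$$
c(h\cdot y)\beta_r(h,y)=\beta(h,y)c(y)\qquad(h\in N).
$$
The last equation says that $(1,c)z_r$ commutes with $s(N)$.

Thus for all small $r$ there is an element $w_I(r)$ over $rt_I$ which commutes
with $s(N)$ and satisfies $|w_I(r)|<1/4$. By (\ref{uniq}) it is unique, and so
$|w_I(r)|\to0$ as $r\to0$. By (\ref{uniq}) again, $w_I(r)w_I(r')=w_I(r+r')$
for small $r,r'$. Therefore $w_I$ extends to a continuous one-parameter
subgroup commuting with $s(N)$.

We claim that $w_I$ commutes with $s(u_{cd})$ for every root subgroup $u_{cd}$
fixing $t_I$. Suppose that $w_I$ is known to commute with $s(u)$ for a
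unipotent $u\neq1$, and that $g\in G$ fixes $t_I$ and commutes with $u$. Then
$(*)$, applied to $w_I$ and $s(g)w_Is(g)^{-1}$, shows that $w_I$ commutes with
$s(g)$. The subgroups $u_{cd}$ with $c\in I$, $d\notin I$ commute with $N$, so
the claim holds for them. If $c,d\in I$, then $u_{cd}$ commutes with $u_{cb}$
for $b\notin I$. If $c,d\notin I$, it commutes with $u_{ad}$ for $a\in I$.
This proves the claim.

Next, any two basis vectors $t_I$ and $t_J$ are fixed by a common root
subgroup $u_{ab}$. If $I$ and $J$ meet, take $a\in I\cap J$. If they are
disjoint and $k\geq2$, take $a,b\in I$. If $k=1$, take $b\notin I\cup J$.
Applying $(*)$ to $w_I$ and $w_J(r)w_Iw_J(r)^{-1}$, we find that $w_I$ and
$w_J$ commute. Consequently
$$
w\Big(\sum x_It_I\Big)=\prod w_I(x_I)
$$
is a lifting of $V$.

It remains to verify that
\begin{equation}\label{cov}
s(g)w(x)s(g)^{-1}=w(gx),
\end{equation}
and it is enough to do so for $g=u_{ab}(r)$ and $x\in\R t_I$. If $g$ fixes
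$t_I$ this is the claim above. Otherwise we are in the situation of
(\ref{root}). There is then a root subgroup which commutes with $u_{ab}$ and
fixes both $t_I$ and $t_{I'}$. If $k\geq2$ we can take $u_{cb}$ with
$c\in I\setminus\{b\}$, and if $k=1$ we can take $u_{ad}$ with $d\neq a,b$.
Its image under $s$ commutes with both sides of (\ref{cov}). As functions of
$x\in\R t_I$ both sides are one-parameter subgroups, so they agree by $(*)$.
Thus $w$ and $s$ together give a lifting of $L$.
\medskip

The following proposition was proved by Popa and Vaes \cite{PV} for $k=1$ and
$n\geq5$, with a larger class of target groups. Their argument uses the
ergodicity of the diagonal action on several copies of $V$. We need the case
$k=2$, where that ergodicity fails, and we also need $n=3$ and $n=4$.
\medskip

{\bf Proposition 1.} Let $\alpha:\Lambda\times V\to\Delta$ be a measurable
cocycle with values in a countable group. Then there are a homomorphism
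$\rho:\Lambda\to\Delta$ and a measurable map $B:V\to\Delta$ such that
$$
\alpha(\lambda,x)=B(\lambda x)^{-1}\rho(\lambda)B(x)
$$
for all $\lambda$ and almost every $x$.
\medskip

Proof. Choose a Borel section $y\mapsto l_y$ of the map $L\to Y$, and define a
cocycle $\kappa:L\times Y\to\Lambda$ by $l_{l\cdot y}=\kappa(l,y)\,l_y\,l^{-1}$.
Let $\pi(y)=l_y(0)\in V$. Since $G$ fixes $0$, we have
$\pi(g\cdot y)=\kappa(g,y)\pi(y)$ for $g\in G$. Hence
$$
\beta(g,y)=\alpha(\kappa(g,y),\pi(y))
$$
is a cocycle for the action of $G$ on $Y$. By the Lemma it extends to $L$.
Now $L$ is transitive on $Y$, and every cocycle for a transitive action is
cohomologous to one induced from a homomorphism of the stabilizer
\cite[\S4.2]{Z}. So there are a homomorphism $\rho:\Lambda\to\Delta$ and a
measurable $b:Y\to\Delta$ with
$$
\beta(g,y)=b(g\cdot y)^{-1}\rho(\kappa(g,y))\,b(y).
$$
Define $B$ on $L$ by
$B(\lambda l_y)=\rho(\lambda)b(y)\alpha(\lambda,\pi(y))^{-1}$. The cocycle
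identity gives
\begin{equation}\label{B}
B(\lambda l)=\rho(\lambda)B(l)\alpha(\lambda,l(0))^{-1}.
\end{equation}
For $g\in G$ and $\kappa=\kappa(g,y)$ we have
$l_yg^{-1}=\kappa^{-1}l_{g\cdot y}$, and so
$$
B(l_yg^{-1})=\rho(\kappa)^{-1}b(g\cdot y)\beta(g,y)=b(y)=B(l_y).
$$
Together with (\ref{B}) this shows that $B$ is invariant, almost everywhere,
under right translation by $G$. So $B$ is a function on $L/G=V$, and (\ref{B})
is the desired formula.
\medskip

By a {\it Borel family} we will mean an assignment to almost every $x\in V$ of
a non-zero $\Q$-subspace $F(x)\subset\R$, spanned by the values at $x$ of a
fixed finite set of Borel functions. If $P$ is a $\Q$-vector space of real
polynomials on $V$, we write $P(x)=\{p(x):p\in P\}$.
\medskip

{\bf Proposition 2.} Let $F$ be a Borel family such that $F(\lambda x)$ is
proportional to $F(x)$ for all $\lambda\in\Lambda$ and almost every $x$. Then
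there is a finite-dimensional $\Q$-vector space $P$ of real polynomials,
invariant under some $\Lambda_q$, such that $F(x)$ is proportional to $P(x)$
almost everywhere. The same statement holds with ``equal'' in place of
``proportional''.

If $P$ contains a non-constant polynomial, then its real span contains all
affine functions on $V$. In this case, for almost every $x$ the ratios of
non-zero elements of $F(x)$ generate a field of transcendence degree at least
$\dim V$.
\medskip

Proof. We treat proportionality first. The set $\{c\in\R:cF(x)\subset F(x)\}$
is a number field. This field and the dimension of $F(x)$ are
$\Lambda$-invariant Borel functions of $x$ with countably many values, so they
are constant almost everywhere. Call the field $K$, and choose in a Borel way
a $K$-basis $f(x)\in\R^N$ of $F(x)$. Let
$$
\Delta=\{\,|\det g|^{-1/N}g:\ g\in GL(N,K)\,\}.
$$
For each $\lambda$ and almost every $x$ some element
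$\alpha(\lambda,x)\in\Delta$ carries the ray through $f(x)$ to the ray through
$f(\lambda x)$. This element is unique. For if $gf(x)=cf(x)$ with
$g\in GL(N,K)$ and $c>0$, then $c\in K$, and so $g$ is the scalar $c$. Thus
$\alpha$ is a cocycle. By Proposition 1 we can change the bases so that
\begin{equation}\label{ray}
\R_+f(\lambda x)=\R_+\,\rho(\lambda)f(x)
\end{equation}
for a homomorphism $\rho:\Lambda\to\Delta$.

Each $u_{ab}(1)$ is the commutator of two elements of $\Lambda$ with which it
commutes, since $n\geq3$. By (\ref{root}) the same is true of each $t_I$. If
$z$ is such an element, then $\rho(z)$ has determinant $1$ on each of its
complex generalized eigenspaces, so its eigenvalues are roots of unity. Hence
we can choose $q$ so that all the $\rho(u_{ab}(q))$ and $\rho(qt_I)$ are
unipotent. A unipotent element of $\Delta$ has entries in $K$, as one sees by
taking its trace. So $\rho(\Lambda_q)\subset GL(N,K)$.

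Taking logarithms, we obtain a linear map $D$ from $V$ to a space of commuting
nilpotent matrices such that $\rho(x)=\exp D(x)$ for $x\in qV_\Z$. For
$\gamma\in SL(n,\Z)$ we have $\rho(\gamma)D(x)\rho(\gamma)^{-1}=D(\gamma x)$,
first on $qV_\Z$ and then, by linearity, on $V$. Consider the ray
$$
h(x)=\R_+\exp(-D(x))f(x).
$$
By (\ref{ray}), $h$ is a function on $V/qV_\Z$, and
$h(\gamma x)=\rho(\gamma)h(x)$. Its distribution is therefore a probability
measure on the sphere of rays which is invariant under $\rho(u)$ for each
$u=u_{ab}(q)$. By the Poincar\'e recurrence theorem almost every $h(x)$ is
recurrent for $\rho(u)$. But the iterates of a ray under a unipotent matrix
converge to a ray of fixed vectors. So $h(x)$ consists of fixed vectors, and
$h(ux)=h(x)$. Since $\Lambda_q$ is ergodic, $h$ is almost everywhere a
constant ray $\R_+v$, and $v$ is fixed by all the $\rho(u_{ab}(q))$.

Let $p(x)=\exp(D(x))v$. The coordinates of $p$ are polynomials, and
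$p(\lambda x)=\rho(\lambda)p(x)$ for $\lambda\in\Lambda_q$. We take for $P$
the $K$-span of these coordinates. As $f(x)$ is a positive multiple of $p(x)$,
this proves the first statement.

If $F(\lambda x)=F(x)$, we repeat the argument with $K=\Q$ and
$\Delta=GL(N,\Q)$, and with vectors in place of rays. The recurrence step
remains valid, because the orbit of a vector under a unipotent matrix is
polynomial, and so is either constant or tends to infinity.

Finally, suppose that $P$ contains a polynomial $p$ of degree $d\geq1$. For
suitable $t\in qV_\Z$ the polynomial $p(x+t)-p(x)$, which is in $P$, has degree
exactly $d-1$. So $P$ contains a non-zero constant and a polynomial of degree
$1$. The real span of the linear parts of the affine elements of $P$ is then a
non-zero subspace of $V^*$. It is invariant under the $u_{ab}(q)$, hence under
all the $u_{ab}(r)$, hence under $G$. By irreducibility it is all of $V^*$.
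Thus $1$ and the coordinate functions $x_I$ are real linear combinations of
elements of $P$. Let $K_0$ be the countable field generated by the
coefficients in these combinations. For almost every $x$ the numbers $x_I$ are
algebraically independent over $K_0$, and they lie in the field generated over
$K_0$ by the ratios of elements of $F(x)$. This gives the last assertion.
\medskip

We can now prove the theorem. Take $k=2$, and let $f:\T_n\to\T_m$ be a
homomorphism from $I_n$ to $M_m$. (The maps considered in (ii) and (iii) are
of this kind too.) Let $F(x)$ be the $\Q$-span of $R(f(x))$. Proposition 2
applies to this family and provides a space $P$. For almost every $x$ the
entries of $f(x)$ are ratios of elements of $P(x)$.

If $P$ consists of constants, it follows that $f$ takes only countably many
values off a null set. The inverse image of a class is $\Lambda$-invariant, so
by ergodicity $f$ sends almost every point into one class. In the situation of
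(ii) this applies to the classes of $I_m$ as well. For (i) and (ii) it is thus
enough to show that $P$ consists of constants.

In case (i), the ratios of elements of $F(x)$ lie in the field generated by
the entries of $f(x)$. Its transcendence degree is at most $m(m-1)/2$, which
is less than $\dim\T_n$. So $P$ consists of constants by Proposition 2.

In case (ii), Morita equivalent tori have the same $F$. We may therefore
assume that $F(x)=P(x)$ almost everywhere. The transformation $\sigma$ of
(\ref{sig}) is a diffeomorphism of its domain and preserves Morita classes,
so $P(\sigma(x))=P(x)$ almost everywhere. Let $p\in P$. As $P$ is countable,
there is one $p'\in P$ with $p(\sigma(x))=p'(x)$ on a set of positive measure.
Both sides are rational functions, so $p\circ\sigma=p'$. Hence composition
with $\sigma$ preserves the real span of $P$. If $P$ contained a non-constant
polynomial, this span would contain the function $x_{12}$, and therefore also
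$$
\sigma(x)_{12}=-1/x_{12},
$$
which is not a polynomial. This proves (ii).

For (iii) we show that isomorphisms preserve volume in $\T_n$, while Morita
equivalences do not. Write $J\psi$ for the absolute value of the Jacobian
determinant of a map $\psi$. Let $\psi$ be a smooth map from an open subset of
$\T_n$ to $\T_n$. We claim that
\begin{equation}\label{jac}
J\psi(x)=1\quad\hbox{for almost every $x$ such that } R(\psi(x))=R(x).
\end{equation}
Indeed, for each such $x$ there are polynomial maps $Q,Q':\T_n\to\T_n$ with
integer coefficients such that $\psi(x)=Q(x)$ and $x=Q'(Q(x))$. There are
countably many pairs $(Q,Q')$. If a pair occurs on a set of positive measure,
then $Q'\circ Q$ is the identity. The Jacobian determinant of $Q$ is then an
invertible element of a polynomial ring over $\Z$, and so equals $\pm1$. The
derivatives of $\psi$ and $Q$ agree at the density points of the set where
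$\psi=Q$, and (\ref{jac}) follows.

On the other hand, the derivative of $\sigma$ is triangular with respect to
the blocks $a,b,d$ in (\ref{sig}), and one reads off that
$$
J\sigma(x)=|x_{12}|^{-2}\cdot|x_{12}|^{-2(n-2)}=|x_{12}|^{-2(n-1)} .
$$

Now suppose that $f$ is a reduction of $I_n$ to $M_n$. Then $f$ is
countable-to-one. The entries of $f(x)$ are ratios of elements of $P(x)$, and
$P$ is countable. So $f$ agrees with a single rational map $\phi$ on a Borel
set $E$ of positive measure. The Jacobian of $\phi$ does not vanish
identically. Otherwise, near almost every point $\phi$ would have constant
rank less than $\dim\T_n$, and by Fubini's theorem it could not be
countable-to-one on $E$. After shrinking $E$ we may thus assume that it lies
in an open set $O$ on which $\phi$ is a diffeomorphism, with
$J\phi(x)<2J\phi(x')$ for all $x,x'\in O$.

The set $\phi(E)$ has positive measure, so $\Lambda\phi(E)$ has full measure.
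Hence for almost every point $y$ of the open set where $J\sigma>2$, both $y$
and $\sigma(y)$ lie in $\Lambda\phi(E)$. Since $\Lambda$ is countable and
preserves volume, we can find $\lambda,\lambda'\in\Lambda$ and a set
$E'\subset E$ of positive measure such that $g=\lambda'\sigma\lambda$ carries
$\phi(E')$ into $\phi(E)$, and $Jg>2$ on $\phi(E')$. The map
$\psi=\phi^{-1}g\phi$ is smooth near $E'$, and $J\psi>1$ on $E'$. For
$x\in E'$ we have $f(\psi(x))=g(f(x))$, which is Morita equivalent to $f(x)$.
Because $f$ is a reduction, $A_{\psi(x)}$ is isomorphic to $A_x$. This
contradicts (\ref{jac}), and proves (iii).

It remains to see that $M_n\leq M_{n+1}$ for $n\geq2$. We use the map
$\theta\mapsto\theta\oplus0$, which replaces $A_\theta$ by
$A_\theta\otimes C({\bf T})$. It is clearly a homomorphism. Suppose that
$\theta\oplus0$ and $\theta'\oplus0$ give Morita equivalent tori. Then
$R(\theta)$ and $R(\theta')$ are proportional, since
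$R(\theta\oplus 0)=R(\theta)$. The center of a torus is of the form
$C({\bf T}^d)$, and our map raises $d$ by $1$. So $A_\theta$ and $A_{\theta'}$
have isomorphic centers.

If $R(\theta)$ is cyclic, then both matrices are rational, and both tori are
Morita equivalent to $C({\bf T}^n)$. Otherwise the non-zero positive elements
of $K_0$ are exactly those of positive trace, by theorem 6.1 of \cite{R2}.
Each $K_0$-group is free of rank $2^{n-1}$ and splits as the sum of the range
and the kernel of the trace. So the two ordered groups are isomorphic. By the
theorem of Elliott and Li quoted above, $A_\theta$ and $A_{\theta'}$ are Morita
equivalent. This completes the proof of the theorem.
\medskip

Let us add two comments. First, $A_\theta$ is simple for almost every
$\theta$, and null sets in the domain of $f$ played no role. So (i)--(iii)
remain true if the domain is restricted to the simple tori.

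Second, the proof of (i)--(iii) uses little about the two relations. Of $I_n$
we used only that it contains the orbits of (\ref{aff}) and preserves
$R(\theta)$. Of $M_n$ we used only that it contains these orbits and the graph
of $\sigma$, and preserves $R(\theta)$ up to proportionality. The three
statements therefore hold also for $*$-isomorphism and Morita equivalence of
smooth noncommutative tori, since the result of \cite{RS} is valid for the
smooth algebras.
\medskip

{\bf Appendix.}

The case $k=1$ of Proposition 2 applies to ordered groups. An Archimedean
order on $\Z^N$ is given by a vector in $\R^N$ with rationally independent
coordinates, determined up to a positive multiple. Two orders are isomorphic
exactly when the groups generated by the coordinates are proportional. Let
$O_N$ denote this isomorphism relation, or else the corresponding one for
$\Q^N$; the argument is the same for both. The complexity of these relations
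was asked about in \cite{CMMS} and studied in \cite{Po}. In view of \cite{T}
and of our theorem one might expect it to increase with $N$. It does not.
\medskip

{\bf Corollary.} Let $N\geq4$. Then $O_N\not\leq O_M$ for $M<N$, and also
$O_N\not\leq O_{N+1}$. In particular, $O_N$ and $O_{N+1}$ are incomparable.
\medskip

Proof. Put $n=N-1$ and $V=\R^n$. For almost every $x\in V$ the vector $(1,x)$
defines an order, whose isomorphism class is $\Lambda$-invariant. A reduction
to $O_M$ thus gives a Borel family $F$ of dimension $M$, to which Proposition
2 applies. Evaluation at almost every point is injective on the countable
space $P$, so $\dim_\Q P=M$. Since the reduction is countable-to-one, $P$
contains a non-constant polynomial. The ratios of elements of $F(x)$ generate
a field of transcendence degree at most $M-1$. So $M-1\geq n$, which is the
first assertion.

Suppose now that $M=n+2$. Let $P_d$ consist of the elements of $P$ of degree
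at most $d$. We saw that $P_0$ and $P_1/P_0$ are not zero. The space
$P_1/P_0\subset V^*$ is invariant under the operators $(u_{ab}(q)-1)/q$, which
generate the algebra of all rational matrices. It therefore has the form
$\sum Cx_i$ for a non-zero $\Q$-subspace $C\subset\R$, and by applying
translations we get $C\subset P_0$. As $2n+2>n+2$, the space $C$ is
one-dimensional, and after rescaling $P$ we may assume that $C=\Q$.

If $P\neq P_1$, the leading forms of the elements of highest degree span over
$\R$ a non-trivial representation of $G$. This has dimension at least $n$,
which gives $\dim P\geq2n+1>n+2$. So $P=P_1$, and $P_0=\Q+\Q\eta$ for some
irrational $\eta$. Applying the operators $u_{ab}(q)-1$ to $P$, we see that it
contains each $x_i$. Hence
$$
P=\Q+\Q\eta+\Q x_1+\dots+\Q x_n .
$$

The points $x$ and $x'=(1/x_1,\,x_2/x_1,\dots,x_n/x_1)$ define isomorphic
orders. We have $x_1P(x')=P'(x)$, where
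$$
P'=\Q+\Q\eta x_1+\Q x_1+\dots+\Q x_n .
$$
So for almost every $x$ there is an $r(x)>0$ with $r(x)P(x)=P'(x)$, and
$r(x)\in P'(x)$ because $1\in P$. By countability, applied to $r$ and to its
products with a basis of $P$, there is a non-zero polynomial $r\in P'$ with
$rP\subset P'$. Comparing degrees, we find that $r$ is constant. Then $r$ and
$r\eta$ are both constants in $P'$, and so both are rational. This is
impossible, since $\eta$ is irrational.

\end{document}
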